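# A short proof of the functorial PBW theorem for pre-Lie envelopes of Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko and Flynn-Connolly described the universal enveloping pre-Lie algebra of a Lie algebra $\mathfrak g$, in characteristic zero, as a space of rooted trees in which no vertex has exactly one child, labelled by symmetric tensors on $\mathfrak g$. Their proof uses Koszul duality and a spectral sequence. We write down an explicit natural isomorphism and verify it without homological algebra: for a free Lie algebra its matrix is unitriangular, and the general case follows by naturality. If the labels are taken in the augmentation ideal of $U(\mathfrak g)$, the result holds in every characteristic.

## 1. Statement

We work over a field $k$. A *pre-Lie algebra* is a vector space with a bilinear product $\triangleleft$ satisfying

$$
(a\triangleleft x)\triangleleft y-(a\triangleleft y)\triangleleft x=a\triangleleft(x\triangleleft y-y\triangleleft x).\tag{1}
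$$

Its commutator is a Lie bracket. For a Lie algebra $\mathfrak g$ we use the following notation.

- $P(\mathfrak g)$ is the *universal enveloping pre-Lie algebra*: the free pre-Lie algebra on the vector space $\mathfrak g$, modulo the relations $x\triangleleft y-y\triangleleft x=[x,y]$ for $x,y\in\mathfrak g$.
- $U^+(\mathfrak g)$ is the augmentation ideal of $U(\mathfrak g)$: the free non-unital associative algebra on $\mathfrak g$, modulo the relations $xy-yx=[x,y]$.
- $S^+(\mathfrak g)=\bigoplus_{n\ge1}S^n(\mathfrak g)$.

Trees are finite, nonempty, rooted and non-planar, and labelled trees are taken up to isomorphism. A tree is *reduced* if no vertex has exactly one child.

For a vector space $V$, let $\mathrm{RT}(V)$ be the span of the trees with vertices labelled by elements of $V$, modulo linearity in each label. Let $\mathrm{RT}_{\ne1}(V)$ be the subspace spanned by the reduced trees. Taking labels from a basis of $V$ gives bases of both spaces. The *grafting product* $s\triangleleft t$ is the sum, over the vertices $v$ of $s$, of the trees obtained by making the root of $t$ a child of $v$.

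We use two standard results.

> **(CL)** (Chapoton–Livernet [3, Theorem 1.9 and Corollary 1.10].) With the grafting product, $\mathrm{RT}(V)$ is the free pre-Lie algebra on $V$, where $V$ is identified with the space of one-vertex trees.

> **(PBW)** (Poincaré–Birkhoff–Witt.) If $\operatorname{char}k=0$, the symmetrisation map $\sigma\colon S^+(\mathfrak g)\to U^+(\mathfrak g)$, given by $x_1\cdots x_n\mapsto\frac1{n!}\sum_{\pi\in S_n}x_{\pi(1)}\cdots x_{\pi(n)}$, is bijective.

Our goal is the main theorem of [4].

**Theorem A** (Dotsenko–Flynn-Connolly [4, Theorem 1]). *If $\operatorname{char}k=0$, then for every Lie algebra $\mathfrak g$ there is a vector space isomorphism*

$$
P(\mathfrak g)\cong\mathrm{RT}_{\ne1}(S^+(\mathfrak g)),
$$

*natural with respect to Lie algebra morphisms.*

In [4], $P(\mathfrak g)$ is written $U^{\mathrm{PreLie}}(\mathfrak g)$, and the label space $\mathrm{Com}(\mathfrak g)=S^+(\mathfrak g)$ is written $S(\mathfrak g)$. The case $\mathfrak g=0$ shows that constants must be excluded.

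We prove the following more precise statement.

**Theorem B.** *Let $\mathfrak g$ be a Lie algebra over any field. The formula*

$$
\lambda(x_1x_2\cdots x_n)=(\cdots((x_1\triangleleft x_2)\triangleleft x_3)\cdots)\triangleleft x_n\qquad(x_i\in\mathfrak g)
$$

*defines a linear map $\lambda\colon U^+(\mathfrak g)\to P(\mathfrak g)$. The pre-Lie morphism $\Lambda\colon\mathrm{RT}(U^+(\mathfrak g))\to P(\mathfrak g)$ extending $\lambda$ restricts to a vector space isomorphism*

$$
\Phi_{\mathfrak g}\colon\mathrm{RT}_{\ne1}(U^+(\mathfrak g))\longrightarrow P(\mathfrak g),
$$

*natural with respect to Lie algebra morphisms.*

Since $\sigma$ is natural in $\mathfrak g$, Theorem A follows at once: the required isomorphism is $\Phi_{\mathfrak g}\circ\mathrm{RT}_{\ne1}(\sigma)$.

## 2. Earlier work, and what is new

Segal [6] found a basis of $P(\mathfrak g)$ whose shape does not depend on the bracket. Bokut, Chen and Li [2] reproved his theorem using Gröbner–Shirshov bases, and Bolgar identified the associated graded algebra of $P(\mathfrak g)$ (see the introduction of [4]). Dotsenko and Tamaroff [5] showed that in characteristic zero $P(\mathfrak g)$ is naturally isomorphic to a functor of the underlying vector space of $\mathfrak g$. Theorem A identifies that functor.

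The only earlier proof of Theorem A known to us is the one in [4]. It uses (CL) and (PBW), and in addition:

- the Koszulness of the Lie operad;
- a homological freeness criterion for operadic right modules, based on minimal resolutions and derived composite products;
- a spectral sequence for a complex of decorated trees, computed by induction on arity.

The proof below needs none of these three ingredients. What is new is the explicit map $\Phi$, the elementary proof that it is bijective, and the resulting natural description of $P(\mathfrak g)$ in all characteristics.

Several ideas are borrowed. Step 1 rests on the classical observation that (1) makes a pre-Lie algebra a right module over its own Lie algebra [3, §2]. In Step 2 we cut a tree into paths; the path containing the root is the "frame" of [4], where it is also read as an associative word. Triangularity with respect to total depth has been used for monomial bases of free pre-Lie algebras by Al-Kaabi [1], following Ebrahimi-Fard and Manchon. Step 3 is the usual reduction to free algebras (compare [5]), written out in elements.

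## 3. Proof of Theorem B

### Step 1. The map is well defined and natural

The formula for $\lambda$ is multilinear, so it defines a map on the free non-unital associative algebra on $\mathfrak g$. We must show that this map kills

$$
u\,(xy-yx-[x,y])\,v,
$$

where $x,y\in\mathfrak g$ and $u,v$ are possibly empty words in elements of $\mathfrak g$. The letters of $v$ only apply further right multiplications, so we may assume that $v$ is empty. If $u$ is empty, the claim is the defining relation of $P(\mathfrak g)$. Otherwise it follows from that relation and (1), with $a=\lambda(u)$.

By (CL), $\lambda$ extends uniquely to a pre-Lie morphism $\Lambda$. The formula for $\lambda$ commutes with Lie algebra morphisms. By uniqueness of extensions so does $\Lambda$, and hence so does its restriction $\Phi$.

### Step 2. Free Lie algebras

Let $\mathfrak g$ be the free Lie algebra on a set $X$. By their universal properties, $U^+(\mathfrak g)$ and $P(\mathfrak g)$ are the free non-unital associative algebra and the free pre-Lie algebra on $X$. Thus the source of $\Phi$ has a basis of reduced trees labelled by nonempty words in $X$. By (CL), its target has a basis of all trees labelled by $X$.

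**A formula for $\Lambda$.** Let $t$ be any word-labelled tree, and regard all occurrences of letters in $t$ as distinct. An *expansion* of $t$ is a tree whose vertices are these letters. Its root is the first letter of the root word, and every other letter chooses a parent as follows:

- a letter that is not first in its word chooses an earlier letter of the same word;
- the first letter of a non-root word chooses any letter of the parent word.

Let $E(t)$ be the sum of the resulting $X$-labelled trees over all choices, and extend $E$ linearly. We claim that $E=\Lambda$.

On a one-vertex tree, $E$ agrees with $\lambda$ by the definition of grafting. Moreover $E(s\triangleleft t)=E(s)\triangleleft E(t)$, because choosing a vertex of $s$ and then a letter of its word is the same as choosing a letter of $s$. So $E$ and $\Lambda$ are pre-Lie morphisms that agree on generators, which proves the claim.

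**The leading term.** Let $\hat t$ be the expansion in which every letter takes its last option. In $\hat t$ each word becomes a path, and its child words are attached to its last letter.

*The map $t\mapsto\hat t$ is a bijection from reduced word-labelled trees to $X$-labelled trees.*

Indeed, take an $X$-labelled tree $\tau$ and mark every edge that joins a vertex to its only child. The marked edges split the vertex set into paths, possibly single vertices. The last vertex of each path has either no children or at least two. Contract each path to one vertex, labelled by the word read along the path away from the root. This gives a reduced tree $t$ with $\hat t=\tau$. Conversely, if $t$ is reduced, the marked edges of $\hat t$ are exactly the edges inside words, so contraction recovers $t$.

**Triangularity.** The *depth* of a vertex is its distance from the root. Let $h(\tau)$ be the sum of the depths of the vertices of $\tau$.

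Write $d$ for depth in $\hat t$, and $d'$ for depth in another expansion of $t$. Any parent $p$ that a letter $z$ may choose is an ancestor of $z$ in $\hat t$. Hence, by induction on $d(z)$,

$$
d'(z)=d'(p)+1\le d(p)+1\le d(z),
$$

and the last inequality is strict unless $z$ takes its last option. Therefore, for reduced $t$,

$$
\Phi(t)=\hat t+\bigl(\text{a sum of trees }\tau\text{ with }h(\tau)<h(\hat t)\bigr).\tag{2}
$$

Since $t\mapsto\hat t$ is a bijection between the two bases, (2) shows that $\Phi$ is bijective. Surjectivity follows by induction on $h$, and injectivity by looking at the terms with largest $h$.

*Example.* Write $w\langle t_1,\dots,t_m\rangle$ for the tree with root label $w$ and branches $t_1,\dots,t_m$. For the tree with root word $ab$ and two leaves $c,d$,

$$
\Phi\bigl(ab\langle c,d\rangle\bigr)=a\langle b\langle c,d\rangle\rangle+a\langle b\langle c\rangle,d\rangle+a\langle b\langle d\rangle,c\rangle+a\langle b,c,d\rangle .
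$$

The four terms have $h=5,4,4,3$.

### Step 3. Arbitrary Lie algebras

Put $F(\mathfrak g)=\mathrm{RT}_{\ne1}(U^+(\mathfrak g))$. For a Lie algebra morphism $f$, write $f_*$ for both $F(f)$ and $P(f)$.

Choose a surjection $q\colon\mathfrak f\to\mathfrak g$, where $\mathfrak f$ is the free Lie algebra on a set $X$, and let $\mathfrak r$ be its kernel. The map $q_*\colon F(\mathfrak f)\to F(\mathfrak g)$ is surjective, since labels can be lifted. By the universal property of $P$, the map $q_*\colon P(\mathfrak f)\to P(\mathfrak g)$ is the quotient by the ideal $J$ generated by the image of $\mathfrak r$.

We have $\Phi_{\mathfrak g}q_*=q_*\Phi_{\mathfrak f}$, so $\Phi_{\mathfrak g}$ is surjective by Step 2. For injectivity it suffices to show that

$$
a\in F(\mathfrak f)\ \text{ and }\ \Phi_{\mathfrak f}(a)\in J\quad\Longrightarrow\quad q_*a=0 .
$$

Let $\mathfrak f'$ be the free Lie algebra on $X$ together with a new letter $z_r$ for each $r\in\mathfrak r$. Define $\alpha,\beta\colon\mathfrak f'\to\mathfrak f$ to be the identity on $X$, with $\alpha(z_r)=r$ and $\beta(z_r)=0$. Then $q\alpha=q\beta$.

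The element $\Phi_{\mathfrak f}(a)\in J$ is a linear combination of pre-Lie products, each having one factor $r\in\mathfrak r$ and all other factors in $X$. Replacing that factor by $z_r$ gives an element $p\in P(\mathfrak f')$ with $\alpha_*p=\Phi_{\mathfrak f}(a)$ and $\beta_*p=0$. By Step 2, $p=\Phi_{\mathfrak f'}(b)$ for some $b\in F(\mathfrak f')$. Naturality gives

$$
\Phi_{\mathfrak f}(a)=\alpha_*p-\beta_*p=\Phi_{\mathfrak f}(\alpha_*b-\beta_*b).
$$

By Step 2 again, $a=\alpha_*b-\beta_*b$. Since $q\alpha=q\beta$, we conclude that $q_*a=0$.

This proves Theorem B, and with it Theorem A. $\qquad\blacksquare$

## 4. Two consequences

The applications in [4] use the operadic form of Theorem A, which we also recover.

**Corollary 1.** *Over any field, $\mathrm{PreLie}\cong\mathrm{RT}_{\ne1}\circ\mathrm{Ass}$ as right $\mathrm{Lie}$-modules. In characteristic zero, $\mathrm{PreLie}$ is the free right $\mathrm{Lie}$-module on $\mathrm{RT}_{\ne1}\circ\mathrm{Com}$.*

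*Proof.* For the free Lie algebra on $x_1,\dots,x_n$, the map $\Phi$ preserves the degree in each $x_i$. Its multilinear part is therefore an isomorphism $(\mathrm{RT}_{\ne1}\circ\mathrm{Ass})(n)\to\mathrm{PreLie}(n)$. On both sides, the symmetric group action and the right $\mathrm{Lie}$-action are induced by morphisms of free Lie algebras: those that permute the generators, and those that replace them by multilinear Lie monomials in disjoint sets of variables. By naturality, $\Phi$ respects both actions.

In characteristic zero, the same argument applied to $\Phi\circ\mathrm{RT}_{\ne1}(\sigma)$ gives $\mathrm{PreLie}\cong\mathrm{RT}_{\ne1}\circ\mathrm{Com}\circ\mathrm{Lie}$. $\square$

We also obtain a basis theorem of Segal's type.

**Corollary 2.** *Let $\mathfrak g$ be a Lie algebra over any field, with a totally ordered basis $B$. The elements $\Phi(t)$, where $t$ runs over the reduced trees labelled by nonempty weakly increasing words in $B$, form a basis of $P(\mathfrak g)$. In particular, $\mathfrak g\to P(\mathfrak g)$ is injective.*

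*Proof.* By the ordered-monomial form of the classical Poincaré–Birkhoff–Witt theorem, these words form a basis of $U^+(\mathfrak g)$. Apply Theorem B. The one-vertex trees labelled by one-letter words give the images of the elements of $B$. $\square$
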